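# Non-abelian higher special elements and Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Macias Castillo and Tsoi says that the values of a non-abelian higher special element, multiplied by a correction factor coming from an $\mathrm{Ext}^2$ group, lie in a higher Fitting invariant and give annihilators of a torsion module. We give a short proof that also removes the correction factor. Each value is, up to a unit, the reduced norm of one bordered matrix. The Fitting statement then holds by definition, and the annihilation statement is Cramer's rule. We also show that the printed statement needs a rank hypothesis that is used tacitly in its proof, and we prove a version that requires no such hypothesis.

## 1. Statements

Let $R$ be a Dedekind domain of characteristic zero with fraction field $F$, and let $G$ be a finite group. Put $\Lambda=R[G]$ and $A=F[G]$. Modules are left modules, vectors are rows, and matrices act on the right. We write $\mathrm{nr}$ for the reduced norm. A subscript $\mathfrak p$ denotes localisation at a maximal ideal of $R$, and a field as a subscript denotes extension of scalars.

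As in [MT], fix the following data.

- An *admissible* complex $C$. This is a perfect complex of $\Lambda$-modules whose Euler characteristic vanishes in $K_0(A)$, whose cohomology $H^i$ vanishes for $i\ne1,2$, and for which $H^1$ is $R$-torsion-free.
- A field $E\supseteq F$, an $A_E$-isomorphism $t:H^2_E\to H^1_E$, and a characteristic element $\mathcal L\in Z(A_E)^\times$ for $(C,t)$.
- A surjective $\Lambda$-homomorphism $\pi:H^2\to Y$ and elements $y_1,\dots,y_a\in Y$, where $a\ge0$.
- A $\Lambda$-homomorphism $\varphi=(\varphi_1,\dots,\varphi_a):H^1\to\Lambda^a$.

For a primitive central idempotent $e$ of $A$, put
$$r(e)=\dim_F(eH^2_F)/\dim_F(eA).$$
Let $e_b$ be the sum of the $e$ with $r(e)=b$, and let $e_{(a)}=\sum_{b\ge a}e_b$. It will not matter whether non-integral $b$ are included in this sum. Let $e_\pi$ be the sum of the $e$ that kill $(\ker\pi)_F$.

The *higher special element* is
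$$\eta=e_ae_\pi\,\mathcal L\cdot\wedge_{i=1}^a\,t\pi^{-1}(e_\pi y_i),$$
an element of the $a$-th reduced exterior power of $H^1_E$. We need only the basic formula for evaluating reduced exterior products, $(\wedge_j\varphi_j)(\wedge_im_i)=\mathrm{nr}\big((\varphi_j(m_i))_{i,j}\big)$, from [BS, §4]. Thus the element to be studied is
$$v:=(\wedge_j\varphi_j)(\eta)=e_ae_\pi\,\mathcal L\cdot\mathrm{nr}\Big(\big(\varphi_j(t\pi^{-1}(e_\pi y_i))\big)_{i,j}\Big).\tag{1}$$

Characteristic elements, the Fitting invariant $\mathrm{Fit}^a$, and the denominator ideals $\mathcal D\subseteq\mathcal H$ are recalled in §2.

**Theorem 1.** *Let $\varepsilon$ be the sum of $e_ae_\pi$ and any set of primitive central idempotents $e$ with $r(e)>a$. Put $\Gamma=\Lambda\varepsilon$.*

*(i) The $\Gamma$-module $\Gamma\otimes_\Lambda H^2$ has a locally-free, locally-quadratic presentation $\Pi$, independent of $\varphi$, such that $v\in\mathrm{Fit}^a_\Gamma(\Pi)$.*

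*(ii) For every $x\in(\Lambda\cap\Gamma)\cdot\mathcal H(\Gamma)$, the element $xv$ lies in $\Lambda$ and annihilates $\pi^{-1}(Y_{\rm tor})$. In particular it annihilates $Y_{\rm tor}$.*

**Corollary 2** (the main theorem of [MT, §5.1]). *Suppose that*
$$e_ae_\pi=e_a,\tag{$*$}$$
*and put $\Lambda'=\Lambda e_{(a)}$. Then $\Lambda'\otimes_\Lambda H^2$ has a locally-free, locally-quadratic presentation $\Pi$ such that*
$$\mathrm{nr}(z)^a\,v\in\mathrm{Fit}^a_{\Lambda'}(\Pi)\qquad\text{and}\qquad x\,\mathrm{nr}(z)^a\,v\in\mathrm{Ann}_\Lambda(Y_{\rm tor})$$
*for all $x\in(\Lambda\cap\Lambda')\cdot\mathcal D(\Lambda')$ and all $z\in\mathrm{Ann}_{\Lambda'}\mathrm{Ext}^2_{\Lambda'}(\Lambda'\otimes_\Lambda H^2,\Lambda')$. In fact both containments hold for every $z\in\Lambda'$, including $z=1$.*

### The hypothesis $(*)$

Condition $(*)$ is not printed in the statement in [MT], but that statement is false without it.

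Take $R=\mathbb Z_2$, $G=\{1,g\}$ and $C=[\Lambda\xrightarrow{0}\Lambda]$, with $t=\mathrm{id}$ and $\mathcal L=1$. Let $\pi:\Lambda\to\mathbb Z_2$ be the augmentation, and take $a=1$, $y_1=1$ and $\varphi=\mathrm{id}$. Then $\Lambda'=\Lambda$, and $z=1$ is allowed because $H^2$ is free. But $v=e_\pi=(1+g)/2$ is not in $\Lambda$, so it lies in no Fitting ideal.

The original proof does use $(*)$. In [MT, §5.2] one chooses $a$ elements of $Y$ that generate a free module of rank $a$ in $e_{(a)}Y_F$, and by comparing dimensions their existence implies $(*)$. The condition also holds whenever $\ker\pi$ is torsion, as in the arithmetic applications in [MT].

Corollary 2 therefore covers every case to which the original proof applies. Theorem 1 gives a correct statement for every $\pi$: replace $e_{(a)}$ by $e_{(a)}-e_a(1-e_\pi)$.

### Previous work and what is new

For commutative coefficients, results of this type were proved by Burns, Kurihara and Sano [BKS] under a separability hypothesis on the $y_i$. Burns, Sano and Tsoi [BST, Theorem 3.10] treated arbitrary tuples, and remark that this makes the proof much more complicated.

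The only proof I know for arbitrary $G$ and arbitrary tuples is that of [MT]. It perturbs the $y_i$ $p$-adically until they generate a free module, and then forms an auxiliary three-term complex over $\Lambda'$. It constructs a characteristic element for that complex, using additivity of Euler characteristics and a lifting lemma. Finally it applies a generalisation of the organising matrices of [BM] and the annihilation theorem for total Fitting invariants of [BS].

The proof below uses none of these steps. It rests on two observations.

1. The map $\varphi$ should be extended over $\Lambda$, before passing to $\Lambda'$. Over $\Lambda$ there is no obstruction, so $z$ never appears.
2. Cramer's rule gives the annihilation directly for arbitrary $y_i$. No free submodule is needed, and hence no perturbation and no auxiliary complex.

The idea of appending extended functionals to a presentation matrix as extra columns is that of organising matrices [BM, MT], and our $\Pi$ is the presentation used in [MT, §5.3]. The use of generalised adjugates to produce annihilators follows Nickel [N] and Johnston and Nickel [JN].

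## 2. Definitions

### Fitting invariants and denominators

A presentation $F^1\to F^2\to Z\to0$ over $\Gamma$ is *locally-free and locally-quadratic* if $F^1$ and $F^2$ are locally free of the same finite rank. The objects $\xi$, $\mathrm{Fit}^a$, $\mathcal H$ and $\mathcal D$ are defined as the intersections of their local versions, so suppose here that $R$ is local.

The *Whitehead order* $\xi(\Gamma)$ is the $R$-order in $Z(A\varepsilon)$ spanned by the reduced norms of all square matrices over $\Gamma$. Suppose that $\Pi$ has square matrix $M$. Then $\mathrm{Fit}^a_\Gamma(\Pi)$ is the ideal of $\xi(\Gamma)$ generated by the reduced norms of the matrices over $\Gamma$ that differ from $M$ in at most $a$ columns.

The *adjugate* $M^*$ of a square matrix $M$ over $A$ or $A\varepsilon$ is the matrix that becomes the classical adjugate of $M$ in every irreducible representation over $\overline F$. By Cayley–Hamilton it is a polynomial in $M$ with central coefficients, and $MM^*=M^*M=\mathrm{nr}(M)I$. Following [JN], put
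$$\mathcal H(\Gamma)=\{h\in Z(A\varepsilon): hM^*\text{ has entries in }\Gamma\text{ for every square matrix }M\text{ over }\Gamma\}.$$
The ideal $\mathcal D(\Gamma)$ of [BS, §3.1] is defined in the same way, except that $M^*$ is replaced by zero on the components where $M$ is singular. We have
$$\mathcal D(\Gamma)\subseteq\mathcal H(\Gamma),\qquad \xi(\Gamma)\,\mathcal H(\Gamma)=\mathcal H(\Gamma).\tag{2}$$
For the inclusion, apply the defining condition to nonsingular matrices $M+\lambda I$ and let $\lambda\in R$ tend to $0$ $\mathfrak p$-adically. For the equality, note that $\mathrm{nr}(N)M^*$ is a block of $\mathrm{diag}(M,N)^*$.

### Characteristic elements

Suppose that $C$ is represented by a complex $P\xrightarrow{\partial}Q$ of finitely generated projective modules in degrees $1$ and $2$. Choose splittings
$$P_E=W\oplus H^1_E,\qquad Q_E=\partial W\oplus H^2_E,$$
and put $\tau=(\partial|_W)^{-1}\oplus t:Q_E\to P_E$. Then $\mathcal L$ is a *characteristic element* for $(C,t)$ if $\delta(\mathcal L)=-[Q,P,\tau]$ in $K_0(\Lambda,A_E)$. Here $\delta$ is the extended boundary homomorphism of [BF, §4.2].

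We use only the following standard consequence. If $P_\mathfrak p$ and $Q_\mathfrak p$ are free and $\mathrm{nr}(\tau)$ is computed in bases of them, then
$$u:=\mathcal L\cdot\mathrm{nr}(\tau)\in\xi(\Lambda_\mathfrak p)^\times.\tag{3}$$
Indeed, $\delta(u)$ vanishes at $\mathfrak p$, and $\delta\circ\mathrm{nr}$ gives the second map in the exact sequence
$$K_1(\Lambda_\mathfrak p)\to K_1(A_E)\to K_0(\Lambda_\mathfrak p,A_E).$$
So $u\in\mathrm{nr}(K_1(\Lambda_\mathfrak p))$ whenever $u$ is a reduced norm, which is automatic when $E$ is $p$-adic or algebraically closed.

In the real case, $\delta(u)$ is defined by choosing $\lambda\in Z(A)^\times$ such that $\lambda u$ is a reduced norm. At $\mathfrak p$ it is the boundary of $\mathrm{nr}^{-1}(\lambda u)$ minus the $\mathfrak p$-adic boundary of $\mathrm{nr}^{-1}(\lambda)$. By weak approximation we can take $\lambda$ so close to $1$ at $\mathfrak p$ that the second term vanishes and $\lambda\in\xi(\Lambda_\mathfrak p)^\times$. The same argument then applies to $\lambda u$.

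## 3. Proof of Theorem 1

### Step 1. The bordered matrix

Call a finitely generated $R$-torsion-free $\Lambda$-module a *lattice*. Since $\mathrm{Hom}_\Lambda(-,\Lambda)\cong\mathrm{Hom}_R(-,R)$, we have $\mathrm{Ext}^1_\Lambda(L,\Lambda)=0$ for every lattice $L$. By induction on the length of a resolution, a lattice of finite projective dimension is therefore projective.

Represent $C$ by a bounded complex of finitely generated projective modules ending with a free module $Q\ne0$ in degree $2$. Truncating in degree $1$ gives a representative $P\xrightarrow{\partial}Q$ in which $P$ has finite projective dimension. As an extension of $\partial P\subseteq Q$ by $H^1$, the module $P$ is a lattice, and so it is projective.

The Euler characteristic condition gives $P_F\cong Q_F$. By Swan's theorem [CR, (32.1)], finitely generated projective $\Lambda_\mathfrak p$-modules that become isomorphic over $F$ are isomorphic. Hence $P$ is locally free of the same rank $d$ as $Q$.

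Because $P/H^1$ is a lattice, $\varphi$ extends to a map $f:P\to\Lambda^a$. Choose $s:\Lambda^a\to Q$ sending the $i$-th basis vector to a lift of $y_i$. The map
$$P\oplus\Lambda^a\to Q\oplus\Lambda^a,\qquad(p,c)\mapsto(\partial p+sc,\ c)$$
has cokernel $H^2$, via $(q,c)\mapsto[q-sc]$. Let $\Pi$ be the presentation obtained by tensoring it with $\Gamma$.

With $\Pi$ fixed, both assertions can be checked at each $\mathfrak p$. So localise, and choose bases of $P$ and $Q$. Let $D$, $S$ and $\Phi$ be the matrices of $\partial$, $s$ and $f$, and put
$$M=\begin{pmatrix}D&0\\ S&I_a\end{pmatrix},\qquad B=\begin{pmatrix}D&-\Phi\\ S&0\end{pmatrix}.$$
Both are square matrices of size $d+a$ over $\Lambda$, and $\varepsilon M$ is the matrix of $\Pi$.

### Step 2. Its reduced norm, and part (i)

With $u$ as in (3), we claim that
$$v=\varepsilon u\,\mathrm{nr}(B).\tag{4}$$
Since $v=\varepsilon v$, it suffices to check this at each primitive central idempotent $e$ occurring in $\varepsilon$.

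If $r(e)>a$, then $a$ elements cannot generate $eH^2_F$. So $eB$ is not surjective over $eA$, and both sides vanish.

Otherwise $e$ occurs in $e_ae_\pi$. Work over $eA_E$, where $H^1$ becomes free of rank $a$, and choose a basis of it. The product $\mathrm{nr}(\tau)\,\mathrm{nr}(B)$ is the reduced norm of the endomorphism
$$(p,c)\mapsto(\tau\partial p+\tau sc,\ -fp)$$
of $e(W\oplus H^1_E\oplus A_E^a)$. By the definition of $\tau$, this endomorphism has block matrix
$$\begin{pmatrix}1&0&*\\ 0&0&-V\\ *&U&0\end{pmatrix},$$
where $V$ is the matrix of $\varphi$ and the $i$-th row of $U$ is $t\pi^{-1}(ey_i)$. Clearing the lower left block with the first row gives
$$e\,\mathrm{nr}(\tau)\,\mathrm{nr}(B)=\mathrm{nr}\begin{pmatrix}0&-V\\ U&*\end{pmatrix}=\mathrm{nr}(UV).$$
Now $UV$ is the $e$-component of the matrix in (1), so multiplying by $\mathcal L$ proves (4).

The matrices $\varepsilon B$ and $\varepsilon M$ differ only in their last $a$ columns, and $\varepsilon u\in\xi(\Gamma)$. Thus (4) proves (i).

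### Step 3. Cramer's rule, and part (ii)

Put $x'=xu$. By (2) and (4), we have $x'\in(\Lambda\cap\Gamma)\mathcal H(\Gamma)$ and $xv=x'\,\mathrm{nr}(B)$. Since $(\Lambda\cap\Gamma)\Gamma=(\Lambda\cap\Gamma)\Lambda\subseteq\Lambda$, the definition of $\mathcal H(\Gamma)$ gives
$$x'wB^*\in\Lambda^{d+a}\qquad\text{for every }w\in\Lambda^{d+a}.$$
Taking $w$ to be a row of $B$ shows that $xv\in\Lambda$.

Now let $q\in Q=\Lambda^d$ have torsion image in $Y$, and define
$$(p,c)=(x'q,0)\,B^*\in\Lambda^d\oplus\Lambda^a.$$
Multiplying by $B$ gives
$$xv\cdot q=pD+cS.$$
It suffices to show that $c=0$, for then $xv$ kills the class of $q$ in $H^2$.

Let $\rho:A\to M_n(\overline F)$ be an irreducible representation over $\overline F$, and let $e$ be the primitive central idempotent with $\rho(e)=1$. We show that $\rho(c)=0$. If $e\varepsilon=0$, this holds because $\rho(x')=0$. So assume that $e$ occurs in $\varepsilon$.

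By Cramer's rule, each entry of $\rho(c)$ is a determinant
$$\det\begin{pmatrix}\rho(D)&-\rho(\Phi)\\ S'&0\end{pmatrix},$$
where $S'$ is obtained from $\rho(S)$ by replacing one of its $na$ rows by a row of $\rho(x'q)$. This determinant vanishes unless the rows of $S'$ span
$$N=\mathrm{coker}\,\rho(D)=\overline F^{\,n}\otimes_AH^2_F,$$
which has dimension $n\,r(e)$. There are two cases.

- If $r(e)>a$, then $na$ rows cannot span $N$.
- If $e$ occurs in $e_ae_\pi$, then $q$ maps to zero in $eH^2_F\cong eY_F$. The new row is therefore zero in $N$, and the other $na-1$ rows cannot span a space of dimension $na$.

So $\rho(c)=0$ for every $\rho$, and hence $c=0$. This proves Theorem 1. ∎

**Proof of Corollary 2.** By $(*)$ we may take $\varepsilon=e_{(a)}$. For every $z\in\Lambda'$ we have $\mathrm{nr}(z)^a\in\xi(\Lambda')$, so (i) gives the first containment. By (2), the element $x\,\mathrm{nr}(z)^a$ lies in $(\Lambda\cap\Lambda')\mathcal H(\Lambda')$, so (ii) gives the second. ∎

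## 4. Removing $z$ is a strict improvement

Let $R=\mathbb Z_2$ and let $G=\langle g,h\rangle$ be the Klein four-group. Let $C$ be given by the matrix
$$D=\mathrm{diag}\big((1+g)(1+h),\ 1+h\big).$$
Take $a=1$ and $\pi=\mathrm{id}$. Let $y_1$ be the class of $(1,0)$, and let $\varphi$ be the first coordinate. The three non-trivial characters of $G$ identify $\Lambda'$ with
$$\{(\alpha,\beta,\gamma)\in\mathbb Z_2^3:\alpha\equiv\beta\equiv\gamma\bmod 2\},$$
and send $1+h$ to $m=(2,0,0)$. Then $\Lambda'\otimes_\Lambda H^2=\Lambda'\oplus\Lambda'/m\Lambda'$ has first Fitting ideal $m\Lambda'$. Since $\det B=1+h$, formula (4) shows that $v$ generates this ideal.

On the other hand, the annihilator of $m$ is $J=0\oplus2\mathbb Z_2\oplus2\mathbb Z_2$, and
$$\mathrm{Ext}^2_{\Lambda'}(\Lambda'\otimes_\Lambda H^2,\Lambda')=\mathrm{coker}\big(\Lambda'\to\mathrm{Hom}_{\Lambda'}(J,\Lambda')\big)\cong\mathbb Z/2.$$
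Every $z$ permitted in [MT] is thus a non-unit, and $zv\in2m\Lambda'$. In this example Theorem 1(i) is sharp and the earlier containment is not.

The second corollary in [MT, §5.1] uses a spectral sequence to show that $z=y^2$ is permitted for $y\in\Lambda\cap\Lambda'$. This is the source of the factor $\mathrm{nr}(y)^{2a}$ in the predictions for Tate–Shafarevich groups in [MT, §6.1]. Using Corollary 2 with $z=1$ in that deduction removes the factor.
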